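\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Bsp}[Theo]{Example}
\newtheorem{Rem}[Theo]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ed}{ext.dim}
\DeclareMathOperator{\fd}{fin.dim}
\newcommand{\modcat}{\mbox{\rm -mod}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lra}{\longrightarrow}

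\title{\bf Extension dimensions of syzygy categories:\\
left-right symmetry and Igusa--Todorov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $s\ge 0$, the $s$-th syzygies of left modules and the $s$-th syzygies of right modules over an Artin algebra have the same extension dimension. Over a two-sided noetherian ring the equality holds for all large $s$, so the existence of a strong generator of the module category does not depend on the side. As an application, we show that an Igusa--Todorov algebra has finite finitistic dimension on both sides.
\end{abstract}

\section{Introduction}

The extension dimension of a class of modules counts the extensions needed to build all its members, up to direct summands, from one module. It is an analogue of Rouquier's dimension of a triangulated category \cite{Rou}, and goes back to Beligiannis \cite{Bel} for abelian categories and to Dao--Takahashi \cite{DT}, who call it the size, for subcategories. Of particular interest is the category $\Omega^s(R\modcat)$ of $s$-th syzygies of finitely generated left modules over a noetherian ring $R$. Its extension dimension is zero for some $s$ exactly when $R$ is syzygy-finite. It is at most one for some $s$ when $R$ is an Igusa--Todorov algebra in the sense of Wei \cite{Wei}. It is finite for some $s$ exactly when $R\modcat$ has a strong generator in the sense of Iyengar--Takahashi \cite{IyTa}.

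For Artin algebras, Zheng--Tian--Shu \cite{ZTS} proved that these dimensions are preserved by stable and separable equivalences and, for large $s$, by derived equivalences. Luo--Liu \cite{LL} obtained their invariance under excellent extensions. All these results compare left modules with left modules. We are concerned with the following problem.

\medskip
\emph{Do the syzygy categories of a ring and of its opposite ring have the same extension dimensions? In particular, does the Igusa--Todorov condition on left modules bound the finite projective dimensions of right modules?}
\medskip

Some special cases are classical. For an Artin algebra and $s=0$ the standard duality gives the equality, but for $s>0$ this duality turns syzygies into cosyzygies. Auslander's theorem on the global dimension of a noetherian ring \cite{Aus} treats the case in which all $s$-th syzygies are projective. More generally, the case of dimension zero can be read off from an adjunction of Auslander--Reiten \cite{AR96}; see Remark \ref{rem-zero}. That argument uses the transpose, which does not preserve extensions. As far as we know, the problem has been open in positive dimension. Our first result solves it for Artin algebras.

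\begin{Theo}\label{main-artin}{\rm (Theorem \ref{thm-artin})}
Let $A$ be an Artin algebra. Then, for every $s\ge 0$,
$$\ed\Omega^s(A\modcat)=\ed\Omega^s(A\opp\modcat).$$
\end{Theo}

The main step of the proof uses no duality. We detect the dimension by composites of connecting homomorphisms of $\Tor$, and then move the syzygy from one variable of $\Tor$ to the other. This also works over noetherian rings.

\begin{Theo}\label{main-noeth}{\rm (Theorem \ref{thm-noeth})}
Let $R$ be a left and right noetherian ring. If $\ed\Omega^s(R\modcat)\le n$, then $\ed\Omega^{s+n}(R\opp\modcat)\le n$. In particular, $R\modcat$ has a strong generator if and only if $R\opp\modcat$ has one.
\end{Theo}

The second half of the problem concerns the little finitistic dimension $\fd(A)$. Building on the work of Igusa--Todorov \cite{IgTo}, Wei \cite{Wei} showed that $\fd(A)<\infty$ for every Igusa--Todorov algebra $A$; see \cite{BLM} for a survey. An algebra of infinite little finitistic dimension was recently constructed in \cite{OAI}. By a theorem of Cummings \cite{Cum}, it follows that finiteness of $\fd(A)$ does not in general imply finiteness of $\fd(A\opp)$. We show that this asymmetry cannot occur for Igusa--Todorov algebras. We call $A$ \emph{weakly Igusa--Todorov} if it satisfies Wei's condition up to direct summands (Definition \ref{def-it}).

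\begin{Theo}\label{main-it}{\rm (Theorem \ref{thm-it})}
An Artin algebra $A$ is weakly Igusa--Todorov if and only if $A\opp$ is. In this case, and hence for every Igusa--Todorov algebra $A$, both $\fd(A)$ and $\fd(A\opp)$ are finite.
\end{Theo}

We do not prove that $A\opp$ satisfies Wei's condition in its original form, in which only projective complements are allowed; see Remark \ref{rem-strict}. The weak form is enough for the homological consequences, such as the following.

\begin{Koro}\label{main-cor}{\rm (Corollary \ref{cor-conj})}
A weakly Igusa--Todorov algebra satisfies the Gorenstein symmetry conjecture, and it satisfies the strong Nakayama conjecture on both sides.
\end{Koro}

Section \ref{sec-pre} fixes notation and describes extension dimensions in terms of complexes. In Section \ref{sec-sym} we study connecting homomorphisms of $\Tor$ and deduce Theorems \ref{main-artin} and \ref{main-noeth}. Section \ref{sec-it} contains the proofs of Theorem \ref{main-it} and Corollary \ref{main-cor}, together with an application to subalgebras.

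\section{Preliminaries}\label{sec-pre}

This section collects the facts on syzygies and extension dimensions used in the proofs.

\subsection{Syzygies and transposes}

Throughout, $R$ is a left and right noetherian ring and $R\modcat$ is the category of finitely generated left $R$-modules. Right $R$-modules are regarded as left $R\opp$-modules. Modules need not be finitely generated unless we say so. For a module $W$, the direct summands of finite direct sums of copies of $W$ form the class $\add(W)$, and those of arbitrary direct sums form the class $\Add(W)$. Artin algebras are taken over a fixed commutative artinian ring $k$, and $D$ is their standard duality.

Maps are composed from right to left. Complexes are indexed homologically, and $C[1]_i=C_{i-1}$. For a complex $C$ we write $C_{\le r}$ for the subcomplex of terms of degree at most $r$, and $C_{\ge r}:=C/C_{\le r-1}$. The derived category of all left $R$-modules is $\mathscr{D}(R)$.

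If $P$ is a projective resolution of a module $X$, then
$$\Omega^sX:=\Coker(P_{s+1}\to P_s)\qquad(s\ge 0)$$
is an \emph{$s$-th syzygy} of $X$, and $P_{\ge s}$ is a shifted projective resolution of $\Omega^sX$. By Schanuel's lemma, $\Omega^sX$ is unique up to projective direct summands. We write $\Omega^s(R\modcat)$ for the class of all $s$-th syzygies of modules in $R\modcat$, formed with resolutions by finitely generated projective modules.

\begin{Lem}\label{horseshoe}
Let $\xi\colon 0\to L'\to M\to L\to 0$ be an exact sequence of modules, and choose projective resolutions of $L'$ and $L$. For a suitable resolution of $M$ there is an exact sequence
$$\Omega^s\xi\colon\quad 0\lra \Omega^sL'\lra \Omega^sM\lra \Omega^sL\lra 0$$
with the following properties.

$(1)$ If $M\in\Add(W)$, then $\Omega^sM\in\Add(R\oplus\Omega^sW)$. If $W$ and the terms of the resolutions are finitely generated, the same holds with $\add$ in place of $\Add$.

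$(2)$ Suppose that $\xi$ consists of right modules, and let $X$ be a left module. The dimension shifting map
$$\Tor^R_{j+s}(L,X)\lra\Tor^R_j(\Omega^sL,X)$$
is bijective for $j\ge 1$ and injective for $j=0$. The same holds for $L'$. Up to sign, these maps commute with the connecting homomorphisms of $\xi$ and $\Omega^s\xi$.
\end{Lem}

\begin{proof}
Let $P'$ and $P$ be the chosen resolutions. The horseshoe lemma gives a resolution $Q$ of $M$ and a degreewise split exact sequence $0\to P'\to Q\to P\to 0$. This sequence maps onto the exact sequence $0\to P'_{\ge s}\to Q_{\ge s}\to P_{\ge s}\to 0$, whose homology sequence is $\Omega^s\xi$. Assertion (1) follows from Schanuel's lemma. For (2), tensor this morphism of exact sequences with $X$ and take homology.
\end{proof}

Let $V\in R\modcat$, and let $P_1\to P_0\to V\to 0$ be a presentation by finitely generated projective modules. Put $(-)^*:=\Hom_R(-,R)$. The right module $\Tr V:=\Coker(P_0^*\to P_1^*)$ is a \emph{transpose} of $V$ \cite{AB}. Every finitely generated right module arises in this way. The next lemma is well known.

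\begin{Lem}\label{transpose}
Let $\xi\colon 0\to L'\to M\to L\to 0$ be an exact sequence of right $R$-modules.

$(1)$ For $V\in R\modcat$, the sequence $\xi\otimes_RV$ is exact if and only if $\Hom_{R\opp}(\Tr V,\xi)$ is exact.

$(2)$ If $L$ is finitely generated and $\xi\otimes_RX$ is exact for all $X\in R\modcat$, then $\xi$ splits.
\end{Lem}

\begin{proof}
For a right module $N$, the map $N\otimes_RP_1\to N\otimes_RP_0$ has kernel $\Hom_{R\opp}(\Tr V,N)$ and cokernel $N\otimes_RV$. The snake lemma therefore gives an exact sequence
$$\Hom_{R\opp}(\Tr V,M)\lra\Hom_{R\opp}(\Tr V,L)\lra L'\otimes_RV\lra M\otimes_RV,$$
which proves (1). For (2), choose $V$ with $\Tr V\simeq L$ and lift the identity of $L$.
\end{proof}

\subsection{Extension dimensions}

Let $T\in R\modcat$ and put $[T]_1:=\add(T)$. For $n\ge1$, let $[T]_{n+1}$ consist of the direct summands of the modules $E$ that occur in an exact sequence
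$$0\lra T_0\lra E\lra E'\lra 0\qquad\mbox{with } T_0\in\add(T)\mbox{ and } E'\in[T]_n.$$
These classes are closed under finite direct sums and direct summands. A module with a filtration of length $n+1$ whose factors lie in $\add(T)$ belongs to $[T]_{n+1}$.

\begin{Def}{\rm (\cite{Bel,DT,ZTS})}
The \emph{extension dimension} of a class $\mathcal{U}\subseteq R\modcat$ is
$$\ed\mathcal{U}:=\inf\{n\ge 0\mid \mathcal{U}\subseteq[T]_{n+1}\mbox{ for some }T\in R\modcat\},$$
where $\inf\varnothing=\infty$. We abbreviate $\ed(R\modcat)$ to $\ed(R)$.
\end{Def}

The classes $\Omega^s(R\modcat)$ decrease as $s$ grows, so their extension dimensions form a non-increasing sequence. Following \cite{IyTa}, we say that $R\modcat$ \emph{has a strong generator} if some term of this sequence is finite.

It will be convenient to work with complexes instead of extensions.

\begin{Def}
Let $V\in R\modcat$ and $n\ge 0$. We denote by $\CC_n(V)$ the class of modules $Z\in R\modcat$ that are direct summands in $\mathscr{D}(R)$ of a complex
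$$0\lra V_n\lra\cdots\lra V_1\lra V_0\lra 0$$
with $V_i\in\add(V)$ in degree $i$. No exactness is required of this complex.
\end{Def}

The next lemma compares the two notions. Part (1) is the passage from extensions to weak resolutions carried out by Zhang--Zheng in the proof of \cite[Lemma 2.9]{ZZ}. We include their argument because we need it over noetherian rings.

\begin{Lem}\label{compare}
Let $T,V\in R\modcat$ and $n\ge 0$.

$(1)$ For each $Z\in[T]_{n+1}$ there is an exact sequence
$$0\lra V_n\lra\cdots\lra V_0\lra Z\oplus N\lra 0$$
in $R\modcat$ with $V_i\in\add(R\oplus\Omega^iT)$. Hence $[T]_{n+1}\subseteq\CC_n(R\oplus\bigoplus_{i=0}^n\Omega^iT)$.

$(2)$ If $Z\in\CC_n(V)$, then $\Omega^nZ\in[R\oplus\bigoplus_{i=0}^n\Omega^iV]_{n+1}$.

$(3)$ If $R$ is an Artin algebra, then $\CC_n(V)\subseteq[D(R_R)\oplus\bigoplus_{i=0}^n\Omega^{-i}V]_{n+1}$, where $\Omega^{-i}V$ denotes the $i$-th cosyzygy of $V$.
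\end{Lem}

\begin{proof}
(1) We use induction on $n$, the case $n=0$ being clear. For $n\ge 1$, take an exact sequence $0\to T_0\to Z\oplus N\to E'\to 0$ with $T_0\in\add(T)$ and $E'\in[T]_n$. After adding the same module to $N$ and $E'$, we may assume by induction that there is an exact sequence
$$0\lra V'_{n-1}\lra\cdots\lra V'_0\lra E'\lra 0$$
with $V'_i\in\add(R\oplus\Omega^iT)$. Applying Lemma \ref{horseshoe} to its short exact pieces, we get an exact sequence $0\to V_n\to\cdots\to V_1\to\Omega^1E'\to 0$ with $V_i\in\add(R\oplus\Omega^iT)$. Let $P_0\to E'$ be the epimorphism from a finitely generated projective module with kernel $\Omega^1E'$. The pullback of $P_0\to E'$ and $Z\oplus N\to E'$ gives an exact sequence
$$0\lra\Omega^1E'\lra T_0\oplus P_0\lra Z\oplus N\lra 0.$$
Splicing the last two sequences proves (1).

(2) Let $Z$ be a direct summand in $\mathscr{D}(R)$ of $C=(V_n\to\cdots\to V_0)$. Let $Q$ be the total complex of a Cartan--Eilenberg resolution of $C$ by finitely generated projective modules. Then $Q$ is filtered by subcomplexes with factors $Q^{(i)}[i]$, $0\le i\le n$, where $Q^{(i)}$ is a projective resolution of $V_i$. None of these factors has homology in degree $n+1$. By the snake lemma, the module $E:=\Coker(Q_{n+1}\to Q_n)$ therefore has a filtration with factors $\Omega^{n-i}V_i$, $0\le i\le n$.

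Let $P$ be a resolution of $Z$ by finitely generated projective modules. There are chain maps $u\colon P\to Q$ and $v\colon Q\to P$ and a homotopy $h$ with $1=vu+dh+hd$. On $\Omega^nZ=\Coker(P_{n+1}\to P_n)$, the map induced by $vu$ factors through $E$, the one induced by $dh$ is zero, and the one induced by $hd$ factors through $P_{n-1}$. So $\Omega^nZ$ is a direct summand of $E\oplus P_{n-1}$, where $P_{-1}=0$. This proves (2).

(3) Keep $Z$ and $C$ as in (2). Let $I$ be the total complex of a Cartan--Eilenberg resolution of $C$ by finitely generated injective modules. It is filtered by subcomplexes with factors $I^{(i)}[i]$, $0\le i\le n$, where $I^{(i)}$ is an injective resolution of $V_i$. None of these factors has homology in degree $-1$. Hence $E':=\Ker(I_0\to I_{-1})$ has a filtration whose factors are the modules $\Omega^{-i}V_i$, up to injective direct summands. An injective resolution of $Z$ is a retract of $I$ up to homotopy. As in (2), it follows that $Z$ is a direct summand of the direct sum of $E'$ and a finitely generated injective module.
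\end{proof}

\section{Left-right symmetry}\label{sec-sym}

In the first subsection we relate the classes $\CC_n(V)$ to the vanishing of certain maps between $\Tor$ groups. In the second we use this relation to pass from left modules to right modules.

\subsection{Composites of connecting homomorphisms}

By a \emph{chain} $\xi=(\xi_0,\dots,\xi_n)$ we mean a family of exact sequences of right $R$-modules
\begin{equation}\label{chain}
\xi_i\colon\quad 0\lra Y_{i+1}\lra W_i\lra Y_i\lra 0\qquad(0\le i\le n).
\end{equation}
For a bounded complex $C$ of left modules, put $\Tor_j^R(Y,C):=H_j(Y\otimes_R^{\mathbf L}C)$. Tensoring $\xi_i$ with a projective resolution of $C$ gives connecting homomorphisms
$$\delta_i\colon\Tor^R_{j+1}(Y_i,C)\lra\Tor^R_j(Y_{i+1},C).$$
They are natural with respect to morphisms in $\mathscr{D}(R)$, and so are the composites
$$\partial_j(\xi,C):=\delta_n\cdots\delta_1\delta_0\colon\ \Tor^R_{j+n+1}(Y_0,C)\lra\Tor^R_j(Y_{n+1},C).$$

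The first lemma is a form, for tensor products, of the ghost lemma (see \cite{Kel,Bel}).

\begin{Lem}\label{ghost}
Let $V\in R\modcat$, and let $\xi$ be a chain as in \eqref{chain} such that each $\xi_i\otimes_RV$ is exact. Then $\partial_0(\xi,Z)=0$ for all $Z\in\CC_n(V)$.
\end{Lem}

\begin{proof}
By naturality, it suffices to show that $\partial_0(\xi,C)=0$ for a complex $C=(V_n\to\cdots\to V_0)$ with terms in $\add(V)$. Take $x_0\in\Tor^R_{n+1}(Y_0,C)$ and put $x_{i+1}:=\delta_i(x_i)$. We claim that, for $0\le i\le n+1$, the element $x_i$ lies in the image of
$$\Tor^R_{n+1-i}(Y_i,C_{\le n-i})\lra\Tor^R_{n+1-i}(Y_i,C).$$
This is clear for $i=0$. Let $i\le n$ and $r:=n-i$, and suppose that $x_i$ is the image of $x'\in\Tor^R_{r+1}(Y_i,C_{\le r})$. Consider the exact sequence of complexes
$$0\lra C_{\le r-1}\lra C_{\le r}\lra V_r[r]\lra 0.$$
By naturality, the image of $\delta_i(x')$ in $\Tor^R_r(Y_{i+1},V_r[r])=Y_{i+1}\otimes_RV_r$ lies in the image of the connecting homomorphism $\Tor^R_1(Y_i,V_r)\to Y_{i+1}\otimes_RV_r$. This homomorphism is zero, because $\xi_i\otimes_RV_r$ is exact. Thus $\delta_i(x')$ comes from $\Tor^R_r(Y_{i+1},C_{\le r-1})$, and the claim holds for $i+1$. Since $C_{\le -1}=0$, we obtain $x_{n+1}=0$.
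\end{proof}

The second lemma goes in the converse direction, and its conclusion concerns the other variable of $\Tor$.

\begin{Lem}\label{split}
Let $W\in R\opp\modcat$, and let $\xi$ be a chain as in \eqref{chain} with $Y_0$ finitely generated and all $W_i\in\Add(W)$. If $\partial_0(\xi,X)=0$ for all $X\in R\modcat$, then $Y_0\in\CC_n(W)$.
\end{Lem}

\begin{proof}
Let $P$ be a resolution of $Y_0$ by finitely generated projective modules, and put $L_i:=\Omega^iY_0$. Starting with the identity $f_0$ of $L_0=Y_0$, we obtain commutative diagrams
$$
\begin{array}{ccccccccc}
0&\lra&L_{i+1}&\lra&P_i&\lra&L_i&\lra&0\\[2pt]
&&\big\downarrow{\scriptstyle f_{i+1}}&&\big\downarrow{\scriptstyle u_i}&&\big\downarrow{\scriptstyle f_i}&&\\[2pt]
0&\lra&Y_{i+1}&\lra&W_i&\lra&Y_i&\lra&0
\end{array}
$$
for $0\le i\le n$. Let $X\in R\modcat$. The connecting homomorphisms of the upper rows identify $\Tor^R_{n+1}(Y_0,X)$ with $\Tor^R_1(L_n,X)$. Under this identification, $\partial_0(\xi,X)$ is the composite
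$$\Tor^R_1(L_n,X)\lra L_{n+1}\otimes_RX\xrightarrow{\,f_{n+1}\otimes X\,}Y_{n+1}\otimes_RX.$$
This composite is the connecting homomorphism of the pushout of $0\to L_{n+1}\to P_n\to L_n\to 0$ along $f_{n+1}$. It vanishes for all $X\in R\modcat$, so the pushout splits by Lemma \ref{transpose}(2). In other words, $f_{n+1}$ extends to a map $t\colon P_n\to Y_{n+1}\subseteq W_n$.

Let $C=(W_n\to\cdots\to W_0)$ be the complex obtained by splicing the $\xi_i$, and let $\varepsilon\colon C\to Y_0$ be its augmentation. The map $u_n-t$ vanishes on $L_{n+1}$, and $t$ takes values in the kernel of $W_n\to Y_n$. Hence $u_0,\dots,u_{n-1},u_n-t$ define a chain map $v\colon P\to C$, and $\varepsilon v$ is the quasi-isomorphism $P\to Y_0$.

It remains to replace $C$ by a complex of finitely generated modules. Add to each $W_i$ a complement on which the differential and $\varepsilon$ vanish, so that $W_i=W^{(I_i)}$ for some set $I_i$. Since $W$ and the $P_i$ are finitely generated, we can choose finite subsets $J_i\subseteq I_i$, successively for $i=n,\dots,0$, such that $W^{(J_i)}$ contains both $v_i(P_i)$ and the image of $W^{(J_{i+1})}$ under the differential; here $J_{n+1}=\varnothing$. The modules $W^{(J_i)}$ form a subcomplex $C'$ of $C$ with terms in $\add(W)$. The quasi-isomorphism $\varepsilon v$ factors through $C'$, so $Y_0$ is a direct summand of $C'$ in $\mathscr{D}(R\opp)$.
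\end{proof}

\subsection{The symmetry of extension dimensions}

We now combine the two lemmas. The result gives an explicit module for the right-hand side.

\begin{Theo}\label{thm-key}
Let $R$ be a left and right noetherian ring, $V\in R\modcat$ and $s,n\ge0$. If $\Omega^s(R\modcat)\subseteq\CC_n(V)$, then
$$\Omega^s(R\opp\modcat)\subseteq\CC_n(R\oplus\Omega^s\Tr V).$$
\end{Theo}

\begin{proof}
Let $Y\in R\opp\modcat$, and fix a resolution of $Y$ by finitely generated projective modules. Put $W:=R\oplus\Tr V$ and $Y_0:=Y$. Given $Y_i$, let $W_i$ be the direct sum of copies of $W$ indexed by $\Hom_{R\opp}(W,Y_i)$, and let $Y_{i+1}$ be the kernel of the evaluation map $W_i\to Y_i$. This map is surjective because $R$ is a direct summand of $W$. We obtain a chain $\xi=(\xi_0,\dots,\xi_n)$ such that each $\Hom_{R\opp}(\Tr V,\xi_i)$ is exact. By Lemma \ref{transpose}(1), each $\xi_i\otimes_RV$ is exact.

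Let $X\in R\modcat$, and let $P$ be a resolution of $X$ by finitely generated projective modules. The quotient map $P\to P_{\ge s}$ induces a square
$$
\begin{array}{ccc}
\Tor^R_{s+n+1}(Y_0,X)&\xrightarrow{\ \ \partial_s(\xi,X)\ \ }&\Tor^R_s(Y_{n+1},X)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\Tor^R_{n+1}(Y_0,\Omega^sX)&\xrightarrow{\,\partial_0(\xi,\Omega^sX)\,}&Y_{n+1}\otimes_R\Omega^sX
\end{array}
$$
which commutes up to sign and whose right vertical map is injective. By hypothesis $\Omega^sX\in\CC_n(V)$, so the lower map is zero by Lemma \ref{ghost}. Therefore
\begin{equation}\label{vanish}
\partial_s(\xi,X)=0\qquad\mbox{for all }X\in R\modcat.
\end{equation}

We now shift dimensions in the other variable. Choose projective resolutions of $Y_1,\dots,Y_{n+1}$. By Lemma \ref{horseshoe}, the sequences
$$\Omega^s\xi_i\colon\quad 0\lra\Omega^sY_{i+1}\lra\Omega^sW_i\lra\Omega^sY_i\lra 0\qquad(0\le i\le n)$$
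form a chain $\Omega^s\xi$ whose middle terms lie in $\Add(R\oplus\Omega^s\Tr V)$. By Lemma \ref{horseshoe}(2), there is a square
$$
\begin{array}{ccc}
\Tor^R_{s+n+1}(Y_0,X)&\xrightarrow{\ \ \partial_s(\xi,X)\ \ }&\Tor^R_s(Y_{n+1},X)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\Tor^R_{n+1}(\Omega^sY_0,X)&\xrightarrow{\,\partial_0(\Omega^s\xi,X)\,}&\Omega^sY_{n+1}\otimes_RX
\end{array}
$$
which commutes up to sign and whose left vertical map is bijective. It follows from \eqref{vanish} that $\partial_0(\Omega^s\xi,X)=0$ for all $X\in R\modcat$. The module $\Omega^sY_0=\Omega^sY$ is finitely generated, so Lemma \ref{split} applies to $\Omega^s\xi$ and gives $\Omega^sY\in\CC_n(R\oplus\Omega^s\Tr V)$.
\end{proof}

\begin{Theo}\label{thm-artin}
Let $A$ be an Artin algebra. Then, for every $s\ge 0$,
$$\ed\Omega^s(A\modcat)=\ed\Omega^s(A\opp\modcat).$$
\end{Theo}

\begin{proof}
Suppose that $\ed\Omega^s(A\modcat)\le n$. By Lemma \ref{compare}(1), we have $\Omega^s(A\modcat)\subseteq\CC_n(V)$ for some $V\in A\modcat$. Theorem \ref{thm-key} gives $\Omega^s(A\opp\modcat)\subseteq\CC_n(W)$ for some $W\in A\opp\modcat$. Then $\ed\Omega^s(A\opp\modcat)\le n$ by Lemma \ref{compare}(3). Exchanging $A$ and $A\opp$ gives the other inequality.
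\end{proof}

\begin{Theo}\label{thm-noeth}
Let $R$ be a left and right noetherian ring. If $\ed\Omega^s(R\modcat)\le n$, then $\ed\Omega^{s+n}(R\opp\modcat)\le n$. Consequently,
$$\ed\Omega^s(R\modcat)=\ed\Omega^s(R\opp\modcat)\qquad\mbox{for all sufficiently large }s,$$
and $R\modcat$ has a strong generator if and only if $R\opp\modcat$ has one.
\end{Theo}

\begin{proof}
By Lemma \ref{compare}(1) and Theorem \ref{thm-key}, we have $\Omega^s(R\opp\modcat)\subseteq\CC_n(W)$ for some $W\in R\opp\modcat$. An $(s+n)$-th syzygy is an $n$-th syzygy of an $s$-th syzygy, so Lemma \ref{compare}(2) gives the first assertion. Applying it to both $R$ and $R\opp$, we see that the two non-increasing sequences of extension dimensions have the same eventual value in $\mathbb{N}\cup\{\infty\}$.
\end{proof}

Let $\mathscr{D}_{\rm sg}(R)$ be the singularity category of $R$, that is, the quotient of the bounded derived category of $R\modcat$ by the perfect complexes. For an Artin algebra, Zheng \cite{Zhe} bounded its Rouquier dimension in terms of resolutions of syzygies on the same side. The syzygies on either side can be used.

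\begin{Koro}
For every $s\ge 0$, the Rouquier dimension of $\mathscr{D}_{\rm sg}(R\opp)$ is at most $\ed\Omega^s(R\modcat)$.
\end{Koro}

\begin{proof}
If $\ed\Omega^s(R\modcat)\le n$, then $\Omega^s(R\opp\modcat)\subseteq\CC_n(W)$ for some $W\in R\opp\modcat$, as above. Every object of $\mathscr{D}_{\rm sg}(R\opp)$ is isomorphic to a shift of an $s$-th syzygy. It is therefore a direct summand of an object built with $n$ cones from shifts of modules in $\add(W)$.
\end{proof}

\begin{Rem}\label{rem-zero}
For $n=0$, Theorem \ref{thm-key} also follows from the fact that $\Tr\Omega^s\Tr$ is left adjoint to $\Omega^s$ on the stable module category \cite{AR96}. Indeed, by a triangle identity, $\Omega^sY$ is stably a direct summand of $\Omega^s\Tr Z$, where $Z=\Omega^s\Tr\Omega^sY$ lies in $\add(V)$. This argument does not extend directly to $n\ge 1$. If $Z$ is an extension of $T_1$ by $T_0$, then the kernel of $\Tr Z\to\Tr T_0$ is only a quotient of $\Tr T_1$, and this quotient varies with $Z$.
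\end{Rem}

The following example shows that the syzygy categories on the two sides need not be dual to each other, even modulo projective modules.

\begin{Bsp}
Let $r\ge 2$. Consider the quiver with vertices $a,b_1,\dots,b_r,c,d,e$ and arrows
$$a\to b_i\to c\quad(1\le i\le r),\qquad c\to d\to e.$$
Let $A$ be its path algebra over a field modulo all paths of length two. We use the convention that the radical of the projective left module at $v$ is $\bigoplus_{v\to w}S(w)$, where $S(w)$ is the simple left module at $w$. Write $S'(w)$ for the simple right module at $w$.

The non-projective indecomposable direct summands of second syzygies are $S(c)$ and $S(d)$ on the left. On the right there are $r+1$ of them, namely $S'(b_1),\dots,S'(b_r)$ and $S'(c)$. With minimal resolutions one finds
$$\Omega^2\Tr S(c)=\bigoplus_{i=1}^rS'(b_i)\qquad\mbox{and}\qquad\Omega^2\Tr S(d)=S'(c).$$
So for $V=A\oplus S(c)\oplus S(d)$, the module $A\oplus\Omega^2\Tr V$ of Theorem \ref{thm-key} has exactly the required direct summands.
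\end{Bsp}

\section{Igusa--Todorov algebras}\label{sec-it}

In this section $A$ is an Artin algebra and all modules are finitely generated. Recall that $\fd(A)$ is the supremum of the finite projective dimensions of modules in $A\modcat$.

\begin{Def}\label{def-it}
We call $A$ \emph{weakly Igusa--Todorov} if there are $s\ge 0$ and $V\in A\modcat$ such that each $X\in A\modcat$ admits an exact sequence
$$0\lra V_1\lra V_0\lra\Omega^sX\oplus N\lra 0$$
with $V_0,V_1\in\add(V)$ and $N\in A\modcat$. If $N$ can always be chosen projective, then $A$ is \emph{Igusa--Todorov} \cite{Wei}.
\end{Def}

By parts (1) and (3) of Lemma \ref{compare}, $A$ is weakly Igusa--Todorov if and only if $\ed\Omega^s(A\modcat)\le 1$ for some $s$. We need the following properties of the Igusa--Todorov function.

\begin{Lem}\label{psi}{\rm (\cite{IgTo})}
There is a function $\psi$ from $A$-modules to non-negative integers with the following properties.

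$(1)$ If $X\in\add(Y)$, then $\psi(X)\le\psi(Y)$.

$(2)$ If $0\to X_1\to X_0\to Z\to 0$ is exact and $\pd(Z)<\infty$, then $\pd(Z)\le\psi(X_0\oplus X_1)+1$.
\end{Lem}

Lemma \ref{psi}(2) does not apply directly to the sequences in Definition \ref{def-it}, since $N$ may have infinite projective dimension. The next lemma deals with this point. A bound of this kind is stated in \cite[Proposition 3.11]{ZMH}, but the argument there does not take $N$ into account, so we give a full proof.

\begin{Lem}\label{bound}
For each $V\in A\modcat$ there is an integer $d$ with the following property. If
$$\xi\colon\quad 0\lra V_1\lra V_0\stackrel{g}{\lra}Z\oplus N\lra 0$$
is exact, $V_0,V_1\in\add(V)$ and $\pd(Z)<\infty$, then $\pd(Z)\le d$.
\end{Lem}

\begin{proof}
Let $M$ and $M'$ be modules with projective resolutions $P$ and $P'$. A class $\alpha\in\Ext^1_A(M,M')$ is represented by a chain map $P\to P'[1]$, with components $P_j\to P'_{j-1}$. The components with $j>m$ form a chain map $P_{\ge m}\to(P'_{\ge m})[1]$, and a null-homotopy truncates to a null-homotopy. We thus obtain a class
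$$\Omega^m\alpha\in\Ext^1_A(\Omega^mM,\Omega^mM'),$$
which depends $k$-linearly on $\alpha$. Truncation is compatible with composition, on either side, with chain maps between resolutions. Hence
$$F_m(M,M'):=\{\alpha\in\Ext^1_A(M,M')\mid\Omega^m\alpha=0\}$$
does not depend on the resolutions and defines an additive subbifunctor of $\Ext_A^1$. We have $F_m\subseteq F_{m+1}$, and $F_m(M,M')=\Ext^1_A(M,M')$ whenever $m\ge\pd(M)$.

Since $\Ext^1_A(V,V)$ has finite length over $k$, there is an integer $t$, depending only on $V$, such that $F_m(V,V)=F_t(V,V)$ for all $m\ge t$. By additivity,
\begin{equation}\label{stable}
F_m(V_0,V_1)=F_t(V_0,V_1)\qquad\mbox{for all }m\ge t\mbox{ and }V_0,V_1\in\add(V).
\end{equation}

Now let $\xi$ be as in the statement, and let $e$ be the idempotent endomorphism of $Z\oplus N$ with image $Z$ and kernel $N$. Let $\alpha\in\Ext^1_A(V_0,V_1)$ be the pullback of $\xi$ along $eg$. This map factors through $Z$, so $\alpha\in F_m(V_0,V_1)$ for $m\ge\pd(Z)$. By \eqref{stable}, we get $\Omega^t\alpha=0$.

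Resolve $Z\oplus N$ by the direct sum of resolutions of $Z$ and $N$. Lemma \ref{horseshoe} gives an exact sequence
$$\xi'\colon\quad 0\lra U_1\lra U_0\stackrel{g'}{\lra}\Omega^tZ\oplus\Omega^tN\lra 0$$
with $U_0,U_1\in\add(A\oplus\Omega^tV)$. Up to sign, the off-diagonal part of the differential of the horseshoe resolution represents the class of $\xi$, and its truncation represents the class of $\xi'$. Let $e'$ be the projection of $\Omega^tZ\oplus\Omega^tN$ onto $\Omega^tZ$. Then the pullback of $\xi'$ along $e'g'$ is $\pm\Omega^t\alpha=0$. So there is an endomorphism $h$ of $U_0$ with $g'h=e'g'$.

The map $h$ preserves $U_1$, and $(h|_{U_1},h,e')$ is an endomorphism of $\xi'$. By Fitting's lemma, $\xi'$ is the direct sum of an exact sequence on which this endomorphism is nilpotent and an exact sequence on which it is invertible. The latter has the form
$$0\lra U_1'\lra U_0'\lra\Omega^tZ\lra 0,$$
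where $U_i'$ is a direct summand of $U_i$. By Lemma \ref{psi}, we have $\pd(\Omega^tZ)\le\psi(A\oplus\Omega^tV)+1$. Thus $d:=t+\psi(A\oplus\Omega^tV)+1$ has the required property.
\end{proof}

\begin{Theo}\label{thm-it}
An Artin algebra $A$ is weakly Igusa--Todorov if and only if $A\opp$ is. In this case, and hence for every Igusa--Todorov algebra $A$, both $\fd(A)$ and $\fd(A\opp)$ are finite.
\end{Theo}

\begin{proof}
The first assertion follows from Theorem \ref{thm-artin} and the observation after Definition \ref{def-it}. Suppose that $A$ is weakly Igusa--Todorov, with $s$ and $V$ as in Definition \ref{def-it}, and let $d$ be given by Lemma \ref{bound}. If $\pd(X)<\infty$, then $\pd(\Omega^sX)\le d$. Hence $\fd(A)\le s+d$. The same argument applies to the weakly Igusa--Todorov algebra $A\opp$.
\end{proof}

We record two consequences.

\begin{Koro}\label{cor-conj}
Let $A$ be a weakly Igusa--Todorov algebra.

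$(1)$ The injective dimension $\id({}_AA)$ is finite if and only if $\id(A_A)$ is finite.

$(2)$ If $X$ is a nonzero left or right $A$-module, then $\Ext^i(X,A)\ne0$ for some $i\ge 0$.
\end{Koro}

\begin{proof}
(1) Suppose that an Artin algebra has finite self-injective dimension on one side and finite finitistic dimension on both sides. By \cite[Proposition 6.10]{AR91}, its self-injective dimension is then finite on both sides. Now apply Theorem \ref{thm-it}.

(2) By Theorem \ref{thm-it}, it suffices to treat left modules. Suppose that $X\neq 0$ and $\Ext^i_A(X,A)=0$ for all $i\ge 0$. Let $P$ be the minimal projective resolution of $X$. Then $0\to P_0^*\to P_1^*\to\cdots$ is exact, its differentials are radical maps, and $P_0^*\ne 0$. So $\Coker(P_{m-1}^*\to P_m^*)$ has projective dimension $m$ for every $m\ge1$. This contradicts $\fd(A\opp)<\infty$.
\end{proof}

Xi \cite{Xi} studied the finitistic dimension of a subalgebra $B$ of $A$ whose radical is a left ideal of $A$. His method rests on the observation that second syzygies of left $B$-modules are $A$-modules. By Theorem \ref{thm-artin}, the resulting bound also holds when the radical is a right ideal.

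\begin{Koro}
Let $B$ be a subalgebra of an Artin algebra $A$, with the same identity. If $\rad(B)$ is a left ideal or a right ideal of $A$, then
$$\ed\Omega^2(B\modcat)=\ed\Omega^2(B\opp\modcat)\le\ed(A).$$
If moreover $\ed(A)\le 1$, for instance if $A$ has representation dimension at most three, then $\fd(B)$ and $\fd(B\opp)$ are finite.
\end{Koro}

\begin{proof}
Theorem \ref{thm-artin} gives the equality, and also $\ed(A)=\ed(A\opp)$. We may therefore assume that $\rad(B)$ is a left ideal of $A$, so that it is an $A$-$B$-bimodule. Let $f\colon P_1\to P_0$ be a minimal projective presentation of $X\in B\modcat$. The kernel of $f$ lies in $\rad(P_1)$, so it is isomorphic to the kernel of the $A$-linear map $\rad(B)\otimes_Bf$. Hence $\Omega^2X$ is the restriction of an $A$-module. Restriction is exact, so $A\modcat=[T]_{n+1}$ implies $\Omega^2(B\modcat)\subseteq[B\oplus{}_BT]_{n+1}$. This proves the inequality.

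If $A$ has representation dimension at most three, then every $A$-module has a resolution of length one by modules in $\add(M)$, where $M$ is an Auslander generator. So $\ed(A)\le1$ by Lemma \ref{compare}(3). The last assertion now follows from Theorem \ref{thm-it}.
\end{proof}

\begin{Rem}\label{rem-strict}
If $A$ is Igusa--Todorov, then Theorem \ref{thm-it} provides exact sequences as in Definition \ref{def-it} for $A\opp$, but our proof does not show that the complements $N$ can be chosen projective. In \cite[Theorem 3.14]{ZMH} it is stated that $\ed\Omega^s(A\modcat)\le1$ implies that $A$ is Igusa--Todorov. The proof given there omits the complementary direct summand, and we have not used this statement. We leave open whether Wei's condition with projective complements is itself left-right symmetric.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Aus} M. Auslander, On the dimension of modules and algebras III. Global dimension, \emph{Nagoya Math. J.} 9 (1955), 67--77.

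\bibitem{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94, 1969.

\bibitem{AR91} M. Auslander and I. Reiten, Applications of contravariantly finite subcategories, \emph{Adv. Math.} 86 (1991), 111--152.

\bibitem{AR96} M. Auslander and I. Reiten, Syzygy modules for Noetherian rings, \emph{J. Algebra} 183 (1996), 167--185.

\bibitem{BLM} M. Barrios, M. Lanzilotta and G. Mata, A survey on Igusa--Todorov functions, arXiv:2310.09283.

\bibitem{Bel} A. Beligiannis, Some ghost lemmas, notes for the conference \emph{The representation dimension of Artin algebras}, Bielefeld, 2008.

\bibitem{Cum} C. Cummings, Left-right symmetry of finite finitistic dimension, \emph{Bull. Lond. Math. Soc.} 56 (2024), 624--633.

\bibitem{DT} H. Dao and R. Takahashi, The radius of a subcategory of modules, \emph{Algebra Number Theory} 8 (2014), 141--172.

\bibitem{IgTo} K. Igusa and G. Todorov, On the finitistic global dimension conjecture for Artin algebras, in: \emph{Representations of algebras and related topics}, Fields Inst. Commun. 45, Amer. Math. Soc., 2005, 201--204.

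\bibitem{IyTa} S. B. Iyengar and R. Takahashi, Annihilation of cohomology and strong generation of module categories, \emph{Int. Math. Res. Not.} 2016, no. 2, 499--535.

\bibitem{Kel} G. M. Kelly, Chain maps inducing zero homology maps, \emph{Proc. Cambridge Philos. Soc.} 61 (1965), 847--854.

\bibitem{LL} P. Luo and Z. Liu, Three results on extension dimensions of syzygy module categories, arXiv:2608.04747.

\bibitem{OAI} OpenAI, An algebra of infinite little finitistic dimension, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Rou} R. Rouquier, Dimensions of triangulated categories, \emph{J. K-Theory} 1 (2008), 193--256.

\bibitem{Wei} J. Wei, Finitistic dimension and Igusa--Todorov algebras, \emph{Adv. Math.} 222 (2009), 2215--2226.

\bibitem{Xi} C. C. Xi, On the finitistic dimension conjecture I: related to representation-finite algebras, \emph{J. Pure Appl. Algebra} 193 (2004), 287--305; erratum, ibid. 202 (2005), 325--328.

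\bibitem{ZZ} J. Zhang and J. Zheng, Extension dimensions: derived equivalences and stable equivalences, arXiv:2210.05120.

\bibitem{Zhe} J. Zheng, Igusa--Todorov distances of Artin algebras, arXiv:2211.00544.

\bibitem{ZMH} J. Zheng, X. Ma and Z. Huang, The extension dimension of abelian categories, \emph{Algebr. Represent. Theory} 23 (2020), 693--713; cited from arXiv:1902.09176.

\bibitem{ZTS} J. Zheng, L. Tian and Q. Shu, The extension dimension of syzygy module categories, arXiv:2405.02921.

\end{thebibliography}

\end{document}
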